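\documentclass{article}

\usepackage{times,amsmath,amsthm,amssymb,mathrsfs,fullpage}

\title{Interpolation and Sampling for Generalized Bergman Spaces\\ on Riemann Surfaces of Arbitrary Topological Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\scb}{{\mathscr B}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

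\begin{document}

\maketitle

\section{Introduction}

By the work of Seip and Wallst\'en \cite{s1,sw}, a uniformly separated set $\Gamma\subset\C$ is interpolating for the Bargmann-Fock space with weight $e^{-|z|^2}$ exactly when the first of the inequalities
$$
\limsup_{r\to\infty}\sup_{z}\frac{\#(\Gamma\cap D_r(z))}{r^2}<1,\qquad
\liminf_{r\to\infty}\inf_{z}\frac{\#(\Gamma\cap D_r(z))}{r^2}>1
$$
holds, and sampling exactly when the second does. Seip \cite{s2} found the analogue for the disk, and both results were extended to general weights in \cite{boc,os}.

Schuster and Varolin \cite{sv} carried the sufficient conditions over to finite Riemann surfaces. They left two questions open: whether there is such a theorem on every open Riemann surface, and which density conditions are necessary. We answer both questions for metrics of bounded geometry. No restriction is placed on the genus or on the ends.

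Let $X$ be a connected open Riemann surface with a smooth conformal metric of \emph{bounded geometry}. This means that the metric is complete, its Gauss curvature $K$ is bounded, and its injectivity radius has a positive lower bound. Every open Riemann surface carries such a metric \cite{mn}. We write $D_r(z)$ for geodesic balls, $\Delta=\dv\nabla$ for the Laplace-Beltrami operator, and $\lambda$ for the bottom of the essential spectrum of $-\Delta$. Functions are integrated against the area measure. A \emph{weight} is a smooth real function $\vp$ with $\Delta\vp$ bounded. For a function or form $f$ on $X$, and a function $a$ on a discrete set $\Gamma$, put
$$
\|f\|_\vp^2=\int_X|f|^2e^{-2\vp},\qquad
\|a\|_{\Gamma,\vp}^2=\sum_{\gamma\in\Gamma}|a(\gamma)|^2e^{-2\vp(\gamma)} .
$$
Let $\scb^2(\vp)$ be the space of holomorphic functions with $\|F\|_\vp<\infty$. The set $\Gamma$ is \emph{uniformly separated} if the distances between its points have a positive lower bound.

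\medskip\noindent{\bf Definition.} {\it $\Gamma$ is an interpolation set for $\vp$ if every $a$ with $\|a\|_{\Gamma,\vp}<\infty$ extends to an element of $\scb^2(\vp)$. It is a sampling set for $\vp$ if $\|F\|_{\Gamma,\vp}$ and $\|F\|_\vp$ are comparable on $\scb^2(\vp)$.}

\medskip

Large balls are poor averaging sets on a general surface, so we average against almost harmonic probability densities. For a smooth function $\rho\ge0$ let
$$
I(\rho)=\int_{\{\rho>0\}}\frac{|\nabla\rho|^2}{\rho},\qquad
\|\Delta\rho\|_*=\int_X\sup_{D_1(z)}|\Delta\rho|\;dA(z).
$$
Thus $I$ is the Fisher information. Let $\cp_\ve$ be the set of such $\rho$ with $\int\rho=1$, $I(\rho)<\infty$ and $\|\Delta\rho\|_*\le\ve$. We define the upper and lower \emph{excess densities}
\begin{align*}
\ce^+_\vp(\Gamma)&=\lim_{\ve\to0}\sup_{\rho\in\cp_\ve}\Big\{2\pi\sum_{\gamma\in\Gamma}\rho(\gamma)-\int(\Delta\vp+K)\rho-\tfrac12I(\rho)\Big\},\\
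\ce^-_\vp(\Gamma)&=\lim_{\ve\to0}\inf_{\rho\in\cp_\ve}\Big\{2\pi\sum_{\gamma\in\Gamma}\rho(\gamma)-\int(\Delta\vp)\rho+\tfrac12I(\rho)\Big\}.
\end{align*}
These are differences, so their critical value is $0$. A weight $\vp'$ is \emph{asymptotic} to $\vp$ if $\Delta\vp'-\Delta\vp$ tends to $0$ at infinity. Asymptotic weights give the same excess densities.

\begin{mthm}\label{main}
Let $X$ be an open Riemann surface with a conformal metric of bounded geometry, $\vp$ a weight, and $\Gamma\subset X$ a uniformly separated set.
\begin{enumerate}
\item If $\ce^+_\vp(\Gamma)<0$, then $\Gamma$ is an interpolation set for $\vp$. If $\ce^-_\vp(\Gamma)>0$, then $\Gamma$ is a sampling set for $\vp$.
\item Assume that $\ce^+_\vp(\emptyset)<0$. Then $\Gamma$ is an interpolation set for all weights $\vp'$ asymptotic to $\vp$ if and only if $\ce^+_\vp(\Gamma)<0$. It is a sampling set for all such weights if and only if $\ce^-_\vp(\Gamma)>0$. For any $\delta>0$, both statements remain true if we also require $|\Delta\vp'-\Delta\vp|\le\delta$ on $X$.
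\end{enumerate}
\end{mthm}

The assumption in part 2 is a positivity condition on the weight. It holds whenever
\begin{equation}\label{positivity}
\liminf_{z\to\infty}\,(\Delta\vp+K)>-2\lambda .
\end{equation}
In the plane this reads $\liminf\Delta\vp>0$. In the disk with $K=-1$ it reads $\liminf\Delta\vp>\frac12$, which includes all the non-trivial standard weighted Bergman spaces.

Part 2 has to involve more than one weight. In Section \ref{counter} we give a surface, a set $\Gamma$, and two weights with the same constant Laplacian, such that $\Gamma$ is both interpolating and sampling for one weight and is neither for the other. Hence no condition on $\Gamma$ and $\Delta\vp$ characterizes either property for a single weight on all surfaces.

If the topology is sparse, one weight is enough. Let $p_t$ be the heat kernel. Call $Z\subset X$ \emph{negligible} if its $1$-neighborhood $D_1(Z)$ satisfies
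$$
\lim_{t\to\infty}\sup_{z\in X}\int_{D_1(Z)}p_t(z,\cdot)=0 .
$$
Recall that $X$ has \emph{finite asymptotic dimension} if there is an $m$ such that, for every $r$, some open cover of $X$ by uniformly bounded sets has multiplicity at most $m$ and contains each $r$-ball in one of its members. Every complete surface of finite genus has this property \cite{bon}.

\begin{mthm}\label{single}
In the setting of Theorem \ref{main}, assume that $\ce^+_\vp(\emptyset)<0$.
\begin{enumerate}
\item Suppose that $X$ has finite asymptotic dimension and that, for every $R$, the set of points with injectivity radius at most $R$ is negligible. Then $\Gamma$ is an interpolation set for $\vp$ if and only if $\ce^+_\vp(\Gamma)<0$, and a sampling set for $\vp$ if and only if $\ce^-_\vp(\Gamma)>0$.
\item If $\lambda>0$, then the equivalences in Theorem \ref{main}.2 hold with $\vp'$ ranging only over the weights $\vp+h$ with $h$ harmonic.
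\end{enumerate}
\end{mthm}

The closest earlier results concern finite surfaces. Ortega-Cerd\`a \cite{oc} treated bordered surfaces with the Poincar\'e metric. He characterized interpolation in the weighted $L^p$ spaces and sampling in the weighted $L^\infty$ space. Varolin \cite{v1,v2} treated interpolation on finite surfaces with punctures, for flat and for Poincar\'e ends. At cylindrical ends and cusps his necessary condition is a non-strict inequality, and an example of Borichev and Lyubarskii \cite{bl} shows that at a cylindrical end it cannot be made strict for a single weight. All these proofs reduce the problem to finitely many model ends.

Theorem \ref{single}.1 applies to bordered surfaces and to surfaces with Euclidean ends, since compact sets are negligible. It also applies to surfaces of infinite genus. Theorem \ref{main} covers in addition surfaces on which the handles have positive density. On these the critical densities for sampling and for interpolation can differ (Section \ref{covers}).

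Two comments on scope and method are in order.
\begin{enumerate}
\item[(i)] We treat only $L^2$ spaces and complete metrics. The fundamental metric of \cite{sv} can be incomplete at a puncture, and in that case our theorems apply only after a change to a metric of bounded geometry. Within our setting, Theorem \ref{main}.2 shows that any sufficient condition which survives small changes of $\Delta\vp$ implies ours.
\item[(ii)] Singular weights, and the use of bounded changes of weight to average the curvature, come from \cite{boc}. The term $I(\rho)$ plays the role that the Donnelly-Fefferman-Ohsawa estimate plays in \cite{boc,sv,v2}. The classes $\cp_\ve$ are modeled on Garnett's harmonic measures \cite{ga}, for which $I$ corresponds to the entropy studied in \cite{ka}. The main new step is Theorem \ref{dbar-thm}.2, which produces almost holomorphic functions when the density condition fails.
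\end{enumerate}

Section \ref{geometry} collects the geometric tools, and Section \ref{densities} studies the densities. In Section \ref{dbar} we characterize the stable validity of an a priori estimate for $\dbar$. Theorems \ref{main} and \ref{single} are deduced in Section \ref{proofs}, and Section \ref{examples} contains examples.

\section{Analytic geometry of surfaces of bounded geometry}\label{geometry}

\subsection{Potential theoretic preliminaries}

We use the following classical facts about open Riemann surfaces \cite{fo}. The equation $\dbar G=\alpha$ is always solvable, every divisor is principal, and there is a holomorphic $1$-form without zeros. We identify real vector fields with real $1$-forms. A computation in a chart shows that, for such a field $V$,
\begin{equation}\label{div}
\dbar G=V^{0,1}\quad\Longrightarrow\quad\Delta\re G=\dv V .
\end{equation}

Fix $\kappa>0$ with $|K|\le\kappa$. The area of $D_r(z)$ is bounded above in terms of $r$, and it tends to infinity with $r$, uniformly in $z$. For each $x$ there is a holomorphic chart $z_x$, mapping a neighborhood of $x$ in $D_{1/2}(x)$ onto the unit disk, with $z_x(x)=0$, in which the metric is comparable to $|dz_x|^2$ uniformly in $x$. The Euclidean interior estimates and Harnack inequality in these charts give the following.
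\begin{enumerate}
\item[(L1)] Let $\cu$ be the space of smooth real $u$ with $u$ and $\Delta u$ bounded. Every $u\in\cu$ has bounded gradient.
\item[(L2)] If $\rho>0$ and $|\Delta\rho|\le M\rho$ on $X$, then $|\nabla\rho|\le C_M\rho$.
\item[(L3)] For a weight $\Phi$ there are holomorphic functions $G_x$ on the charts, with $G_x(x)=0$ and $|\Phi-\Phi(x)-\re G_x|\le C$, where $C$ is independent of $x$.
\end{enumerate}
For (L3), subtract from $\Phi$ the logarithmic potential of its Laplacian in the chart.

We also need four standard properties of the heat semigroup $P_t=e^{t\Delta}$.
\begin{enumerate}
\item[(H1)] $P_t1=1$, and $\sup_z\int p_t(z,w)\,d(z,w)\,dA(w)<\infty$ for each $t$ (see \cite{ly}).
\item[(H2)] $|\nabla P_tf|\le e^{\kappa t}P_t|\nabla f|$ for $f\in W^{1,1}$ (see \cite{bgl}).
\item[(H3)] If $0<a<b<c$, there is a $C$ such that $\sup_{D_1(z)}P_af\le CP_tf(z)$ for all $f\ge0$, $z\in X$ and $t\in[b,c]$ (see \cite{ly}).
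\item[(H4)] $\sup p_t:=\sup_{z,w}p_t(z,w)$ is finite and tends to $0$ as $t\to\infty$ (see \cite{var,cf}).
\end{enumerate}
By (H4), compact sets are negligible. Finite unions of negligible sets are clearly negligible.

\begin{lem}\label{max}
For each $A>0$ there is a constant $C(A)$ such that, if $H$ is a relatively compact open set of area at most $A$ and $w$ is real and smooth on $\overline H$, then
$$
\sup_H|w|\le\sup_{\di H}|w|+C(A)\sup_H|\Delta w| .
$$
\end{lem}

\begin{proof}
Let $m=\sup_H|\Delta w|$ and $a>\sup_{\di H}|w|$. Put $f=(w-a)_+$ on $H$ and $f=0$ elsewhere. Then $\Delta f\ge-m$ as distributions, so
$$
f\le P_tf+mt\le A\sup p_t\,\sup f+mt .
$$
Choose $t$ with $A\sup p_t\le\frac12$. Then $\sup f\le2mt$. The same argument applies to $-w$.
\end{proof}

\subsection{Discrete subsets and singular weights}

Fix a smooth radial probability density $\beta$ on $\C$, supported in $\{|z|\le\frac12\}$ and positive on $\{|z|\le\frac14\}$. The function $\ell=\log|z|-\beta*\log|z|$ is non-positive and vanishes for $|z|\ge\frac12$. For a uniformly separated set $\Gamma$ put $v_\Gamma=\sum_\gamma\ell\circ z_\gamma$. Then
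$$
\Delta v_\Gamma=2\pi\sum_\gamma\delta_\gamma-2\pi n_\Gamma ,
$$
where $n_\Gamma$ is smooth and bounded. It is a sum of non-negative bumps of integral $1$, one supported in each $D_{1/2}(\gamma)$.

Let $T_\Gamma$ be a holomorphic function with divisor $\Gamma$, and set $\omega_\Gamma=\log|T_\Gamma|-v_\Gamma$. This is a weight, and
\begin{equation}\label{omega}
\Delta\omega_\Gamma=2\pi n_\Gamma,\qquad |T_\Gamma|e^{-\omega_\Gamma}=e^{v_\Gamma}\le1 .
\end{equation}
Choose $r\in(0,\frac14)$ so that the disks $U_\gamma=\{|z_\gamma|<2r\}$ are disjoint. Then $v_\Gamma$ is bounded outside the union of the disks $\{|z_\gamma|<r\}$, and $e^{v_\Gamma}\le C|z_\gamma|$ on $U_\gamma$.

\begin{lem}\label{local}
Let $\Phi$ be a weight, and write $T=T_\Gamma$ and $\Psi=\Phi-\omega_\Gamma$.
\begin{enumerate}
\item For smooth $f$ we have $\|Tf\|_\Phi\le\|f\|_\Psi\le C(\|Tf\|_\Phi+\|\dbar f\|_\Psi)$.
\item If $U$ and $\alpha$ are smooth and $\dbar U=T\alpha$, then $\|U\|_{\Gamma,\Phi}\le C(\|U\|_\Phi+\|\alpha\|_\Psi)$.
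\item Every function $a$ on $\Gamma$ has a smooth extension $\tilde a$, holomorphic near $\Gamma$, such that
$$\|\tilde a\|_\Phi+\|T^{-1}\dbar\tilde a\|_\Psi\le C\|a\|_{\Gamma,\Phi}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality in 1 follows from (\ref{omega}). A compactly supported function on a disk has $L^2$ norm bounded by a constant times that of its $\bar z$-derivative. Using a cutoff, we get the Euclidean estimate
$$
\int_{|z|<r}|f|^2\le C\int_{r<|z|<2r}|f|^2+C\int_{|z|<2r}|f_{\bar z}|^2 .
$$
Apply it on each $U_\gamma$ to $fe^{-G_\gamma}$, where $G_\gamma$ is given by (L3) for $\Psi$, and sum. Since $v_\Gamma$ is bounded off the smaller disks, this proves 1.

Next, the Cauchy-Pompeiu formula and the Cauchy-Schwarz inequality give
$$
|U(0)|^2\le C\int_{|z|<2r}\big(|U|^2+|z|^{-2}|U_{\bar z}|^2\big).
$$
Apply this to $Ue^{-G_\gamma}$, now with $G_\gamma$ given by (L3) for $\Phi$. The bound $e^{v_\Gamma}\le C|z_\gamma|$ yields 2.

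For 3, take $\tilde a=\sum a(\gamma)\zeta(z_\gamma)e^{G_\gamma}$, where $\zeta$ is supported in $\{|z|<2r\}$ and equals $1$ on $\{|z|\le r\}$.
\end{proof}

\section{The upper and lower densities}\label{densities}

Let $\cp$ be the convex set of smooth $\rho\ge0$ with $\int\rho=1$, $I(\rho)<\infty$ and $\Delta\rho\in L^1$. For a bounded smooth function $B$ define
$$
J_B(\rho)=\int B\rho-\tfrac12I(\rho),\qquad\Lambda(B)=\lim_{\ve\to0}\sup_{\rho\in\cp_\ve}J_B(\rho).
$$
The functional $I$ is convex, so $J_B$ is concave. The functional $\Lambda$ is monotone and satisfies $\Lambda(B+c)=\Lambda(B)+c$ for constants $c$.

Since $X$ is complete, $\int\dv V=0$ whenever $V$ and $\dv V$ are integrable. This justifies all the integrations by parts below. If $\rho\in\cp$, then $\nabla\rho\in L^1$, and therefore
\begin{equation}\label{green}
\int\rho\,\Delta u=\int u\,\Delta\rho\qquad(u\in\cu).
\end{equation}
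Taking $u=P_t\zeta$ with $\zeta\in C_c^\infty$, we see that $\Delta P_t\rho=P_t\Delta\rho$ and $P_t\rho-\rho=\int_0^tP_s\Delta\rho\,ds$. Together with (H2) and the Cauchy-Schwarz inequality, this shows that $P_t\rho\in\cp$ and
\begin{equation}\label{heat}
\|P_t\rho-\rho\|_1\le t\|\Delta\rho\|_1,\qquad I(P_t\rho)\le e^{2\kappa t}I(\rho).
\end{equation}
In particular, for every negligible set $Z$,
\begin{equation}\label{escape}
\int_{D_1(Z)}\rho\longrightarrow0\quad\text{uniformly as }\|\Delta\rho\|_1\to0 .
\end{equation}

\subsection{Regularization and duality}

\begin{lem}\label{dual}
Let $B$ be bounded and smooth.
\begin{enumerate}
\item $\Lambda(B)$ is finite. It does not change if $\|\Delta\rho\|_*$ is replaced by $\|\Delta\rho\|_1$ in its definition.
\item For each $\sigma>0$ there is a constant $C$ for which one can find positive $\rho\in\cp$, with $\|\Delta\rho\|_1$ arbitrarily small, such that $J_B(\rho)\ge\Lambda(B)-\sigma$ and $|\nabla\rho|+|\Delta\rho|\le C\rho$.
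\item $\displaystyle\Lambda(B)=\inf_{u\in\cu}\sup_{\rho\in\cp}J_{B+\Delta u}(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\tau<1/(2\kappa)$ put
$$
Q=(1-\tau\Delta)^{-1}P_\tau=\int_0^\infty e^{-s}P_{\tau(1+s)}\,ds,\qquad\theta=\frac{e^{2\kappa\tau}}{1-2\kappa\tau}.
$$
If $f\ge0$ is integrable and not zero, then $Qf$ is smooth and positive, and $\tau\Delta Qf=Qf-P_\tau f$. By (H3), $P_\tau f\le C_\tau Qf$. Hence (L2) gives
\begin{equation}\label{harnack}
|\nabla Qf|+|\Delta Qf|\le C_\tau Qf .
\end{equation}
Let $\rho\in\cp$. Then $|\Delta Q\rho|\le Q|\Delta\rho|$, and by (\ref{harnack}) the values of $Q|\Delta\rho|$ on any unit ball are comparable. Thus $\|\Delta Q\rho\|_*\le C_\tau\|\Delta\rho\|_1$. By (\ref{heat}) and convexity, $I(Q\rho)\le\theta I(\rho)$ and $\|Q\rho-\rho\|_1\le2\tau\|\Delta\rho\|_1$. It follows that
\begin{equation}\label{JQ}
J_B(Q\rho)\ge\theta J_B(\rho)-\big(\theta-1+2\tau\|\Delta\rho\|_1\big)\|B\|_\infty .
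\end{equation}

For any $\rho_0\in\cp$, the density $\rho=t^{-1}\int_0^tP_s\rho_0\,ds$ has $\|\Delta\rho\|_1\le2/t$. Moreover $I(Q\rho)\le C_\tau^2$ by (\ref{harnack}). So the sets $\cp_\ve$ are non-empty and $\Lambda(B)$ is finite. Since $\|\Delta\rho\|_1\le\|\Delta\rho\|_*$ and $\theta\to1$ as $\tau\to0$, the rest of 1 follows from (\ref{JQ}). For 2, fix a small $\tau$ and apply $Q$ to a maximizing sequence.

In 3, the inequality $\le$ follows from (\ref{green}). For the converse let $a>\Lambda(B)$, and fix $\tau$ so small that $\Lambda(\theta B)<\theta a$. By 1, and because $J_{\theta B}$ is bounded above, there is an $M$ with
$$
J_{\theta B}(\rho)-\theta a\le M\|\Delta\rho\|_1\qquad(\rho\in\cp).
$$
Thus, in $L^1\times\R$, the convex set $\{(\Delta\rho,t):\rho\in\cp,\ t\le J_{\theta B}(\rho)-\theta a\}$ misses the open cone $\{(y,t):t>M\|y\|_1\}$. The Hahn-Banach theorem gives $u_1\in L^\infty$ such that
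$$
J_{\theta B}(\rho)+\theta\int u_1\Delta\rho\le\theta a\qquad(\rho\in\cp).
$$
Apply this to $Q\rho$, divide by $\theta$, and use $I(Q\rho)\le\theta I(\rho)$. Since $Qu_1\in\cu$, the result is
$$
\int(QB+\Delta Qu_1)\rho-\tfrac12I(\rho)\le a .
$$
Finally, $QB=B+\Delta w$ with $w=\tau QB+\int_0^\tau P_sB\,ds\in\cu$. So $u=w+Qu_1$ satisfies $J_{B+\Delta u}\le a$ on $\cp$.
\end{proof}

\begin{lem}\label{props}
We have $\Lambda(B+\Delta u+b)=\Lambda(B)$ if $u\in\cu$ and $b$ is smooth and tends to $0$ at infinity. Moreover $\Lambda(0)\le-2\lambda$, and
\begin{equation}\label{identify}
\ce^+_\vp(\Gamma)=\Lambda(2\pi n_\Gamma-\Delta\vp-K),\qquad\ce^-_\vp(\Gamma)=-\Lambda(\Delta\vp-2\pi n_\Gamma).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from (\ref{green}) and (\ref{escape}).

If $\lambda'<\lambda$, then $\int|\nabla f|^2\ge\lambda'\int f^2$ for all $f\in W^{1,2}$ that vanish on a suitable compact set. Take $f=\zeta\sqrt\rho$, where $\zeta$ vanishes on this set and $1-\zeta\in C_c^\infty$. By (\ref{escape}) we get $I(\rho)\ge4\lambda'-o(1)$ as $\|\Delta\rho\|_1\to0$. Hence $\Lambda(0)\le-2\lambda$.

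Since $\ell$ is integrable and $\Gamma$ is uniformly separated,
\begin{equation}\label{points}
2\pi\Big|\sum_\gamma\rho(\gamma)-\int n_\Gamma\rho\Big|\le\sum_\gamma\int|\ell\circ z_\gamma||\Delta\rho|\le C\sum_\gamma\sup_{D_{1/2}(\gamma)}|\Delta\rho|\le C'\|\Delta\rho\|_* .
\end{equation}
This gives (\ref{identify}).
\end{proof}

In particular, asymptotic weights have the same excess densities, and (\ref{positivity}) implies $\ce^+_\vp(\emptyset)<0$.

\subsection{Sets of exactly critical density}

\begin{lem}\label{critical}
If $\Lambda(B)\ge0$, there is a uniformly separated set $\Sigma$, possibly empty, with $\Lambda(B-2\pi n_\Sigma)=0$.
\end{lem}

\begin{proof}
The function $F(\Sigma)=\Lambda(B-2\pi n_\Sigma)$ is non-increasing in $\Sigma$, and $F(\emptyset)\ge0$. If $N$ is a maximal $r$-separated set with $r$ small, then $n_N\ge cr^{-2}$ everywhere. So we may fix $N$ with $F(N)<0$.

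Let $S$ be $R$-separated, with $R\ge2$. A ball of radius $(R-1)/2$ meets at most one bump of $n_S$. By (H1), $P_tn_S\le\sup p_t+C_t/R$, and then (\ref{heat}) gives
$$
\int n_S\rho\le\sup p_t+C_t/R+Ct\|\Delta\rho\|_1 .
$$
Therefore adding $S$ to any set lowers $F$ by at most $2\pi\inf_t(\sup p_t+C_t/R)$. By (H4), this bound tends to $0$ as $R\to\infty$.

For any $R$, every subset of $N$ is a finite union of $R$-separated sets, because the graph joining points at distance less than $R$ has bounded degree. Start with $\Sigma_1^-=\emptyset$ and $\Sigma_1^+=N$. Given $\Sigma_{j-1}^\pm$, split their difference into finitely many $j$-separated sets, and add these to $\Sigma_{j-1}^-$ one at a time until $F$ becomes negative. We obtain
$$
\Sigma_{j-1}^-\subset\Sigma_j^-\subset\Sigma_j^+\subset\Sigma_{j-1}^+,\qquad F(\Sigma_j^-)\ge0>F(\Sigma_j^+),
$$
where $\Sigma_j^+\setminus\Sigma_j^-$ is $j$-separated. Hence $F(\Sigma_j^\pm)\to0$. The set $\Sigma=\bigcup_j\Sigma_j^-$ lies between $\Sigma_j^-$ and $\Sigma_j^+$ for all $j$, so $F(\Sigma)=0$.
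\end{proof}

\section{A theorem on a priori estimates for $\dbar$}\label{dbar}

Call a weight $\Phi$ \emph{coercive} if there is a $C$ such that
$$
\|f\|_\Phi\le C\|\dbar f\|_\Phi\qquad(f\in C_c^\infty(X)).
$$
By cutting off and smoothing, the estimate extends to all $f\in W^{1,2}_{\rm loc}$ with $\|f\|_\Phi<\infty$.

\begin{thm}\label{dbar-thm}
Let $\Phi$ be a weight and $B=\Delta\Phi$.
\begin{enumerate}
\item If $\Lambda(B)<0$, then $\Phi$ is coercive.
\item Suppose that $\Lambda(B)\ge0$. Let $\delta>0$, and let $Z_1,Z_2,\dots$ be negligible sets. Then there is a smooth $k$, with $|\Delta k|\le\delta$ and $\Delta k\to0$ at infinity, such that $\Phi+k$ is not coercive. More precisely, there are non-zero $f_n\in C_c^\infty(X)$, whose supports miss $Z_n$ and leave every compact set, with
$$
\|\dbar f_n\|_{\Phi+k}=o(\|f_n\|_{\Phi+k}).
$$
\end{enumerate}
\end{thm}

\subsection{Proof of the estimate}

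Adding a function in $\cu$ to $\Phi$ does not affect coercivity. By Lemma \ref{dual}.3 we may therefore assume that $J_B\le-c<0$ on all of $\cp$. Let $f\in C_c^\infty$ with $\|f\|_\Phi=1$, and put
$$
s=fe^{-\Phi},\qquad a=\dbar s+s\,\dbar\Phi=e^{-\Phi}\dbar f,\qquad a'=\di s-s\,\di\Phi,\qquad\rho=|s|^2\in\cp .
$$
In unweighted norms, the Bochner-Kodaira identity reads $\|a'\|^2-\|a\|^2=\int B\rho$. Also $\di\rho=\bar sa'+s\bar a$, so that
$$|\nabla\rho|^2=2|\di\rho|^2\le2\rho(|a|+|a'|)^2.$$
Consequently
$$
c\le\tfrac12I(\rho)-\int B\rho\le(\|a\|+\|a'\|)^2-\|a'\|^2+\|a\|^2\le2\|a\|\big(2\|a\|+\|B\|_\infty^{1/2}\big).
$$
This bounds $\|a\|=\|\dbar f\|_\Phi$ from below and proves part 1.\qed

\subsection{A function with almost prescribed Laplacian}

For part 2 we first construct the modulus of an almost holomorphic function.

\begin{lem}\label{modulus}
Suppose that $\Lambda(B)=0$. Let $\eta,\eta'>0$ and let $Z$ be negligible. Then there are a smooth real $\psi$ on $X$ and a non-zero real $\chi\in C_c^\infty(X)$, with support disjoint from $Z$, such that $q=B+\Delta\psi$ satisfies
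$$
|q|<\eta\ \text{ on }\supp\chi,\qquad|\Delta q|\le\eta'\ \text{ on }X,\qquad\text{and}\qquad\int|\nabla\chi|^2e^{2\psi}\le\eta\int\chi^2e^{2\psi}.
$$
\end{lem}

\begin{proof}
Put $\sigma=\eta/4$. By Lemma \ref{dual}.3, fix $u_0\in\cu$ with $J_{B+\Delta u_0}\le\sigma$ on $\cp$. Let $\ve\in(0,1)$ be a small parameter, and let $\rho$ be as in Lemma \ref{dual}.2. Constants $C$ may depend on $\sigma$ and $u_0$, but not on $\ve$ or $\rho$.

The function $B'=B+\frac12\Delta\log\rho$ satisfies $|B'|\le C$ and $\int B'\rho=J_B(\rho)\ge-\sigma$. Define
$$
u=\int_0^\infty e^{-\ve t}P_tB'\,dt\in\cu,\qquad\psi=u+\tfrac12\log\rho .
$$
Then $q=B'+\Delta u=\ve u$, so
$$
|q|\le C,\qquad|\Delta u|\le C,\qquad|\Delta q|\le C\ve .
$$
Let $\mu$ be the probability measure proportional to $e^{2\psi}dA=\rho e^{2q/\ve}dA$. Once $\ve$ is given, (\ref{green}) and (\ref{escape}) allow us to take $\|\Delta\rho\|_1$ so small that
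\begin{equation}\label{choice}
\int q\rho\ge-2\sigma\qquad\text{and}\qquad\mu(D_1(Z))\le\ve .
\end{equation}
We show that $\mu$ is concentrated where $q$ and $\nabla q$ are small.

\medskip\noindent{\it The gradient.} The identity $\int\dv(\rho e^{2u}\nabla u)=0$ says that
$$
\int\big(\Delta u+2|\nabla u|^2+\nabla u\cdot\nabla\log\rho\big)\,d\mu=0 .
$$
Since $|\Delta u|$ and $|\nabla\log\rho|$ are at most $C$, it follows that
\begin{equation}\label{gradient}
\int|\nabla\psi|^2d\mu\le C,\qquad\int|\nabla q|^2d\mu\le C\ve^2 .
\end{equation}

\medskip\noindent{\it Negative values.} By Jensen's inequality and (\ref{choice}), $\int\rho e^{2q/\ve}\ge e^{-4\sigma/\ve}$. Hence
\begin{equation}\label{negative}
\mu\{q\le-3\sigma\}\le e^{-2\sigma/\ve}.
\end{equation}

\medskip\noindent{\it Positive values.} Let $\xi$ be a fixed smooth function of $q$, with values in $[0,1]$, equal to $0$ where $q\le2\sigma$ and to $1$ where $q\ge3\sigma$. Put $w=\psi-u_0$ and $\rho'=\xi^2e^{2w}$. The function $\rho'$ is $\rho$ times an element of $\cu$, so it is a non-negative multiple of an element of $\cp$. Since $B+\Delta u_0=q-\Delta w$, the choice of $u_0$ gives
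\begin{align*}
\sigma\int\rho'&\ge\int(q-\Delta w)\xi^2e^{2w}-2\int|\nabla\xi+\xi\nabla w|^2e^{2w}\\
&=\int q\rho'-2\int\big(|\nabla\xi|^2+\xi\,\nabla\xi\cdot\nabla w\big)e^{2w}.
\end{align*}
Now $q\ge2\sigma$ on $\supp\xi$, and $|\nabla\xi|\le C|\nabla q|$. Both $u_0$ and $\nabla u_0$ are bounded. So (\ref{gradient}) yields
\begin{equation}\label{positive}
\mu\{q\ge3\sigma\}\le C\int\big(|\nabla q|^2+|\nabla q||\nabla w|\big)\,d\mu\le C\ve .
\end{equation}

\medskip\noindent{\it The cutoff.} Let $\chi$ be the product of three smooth functions with values in $[0,1]$. The first is a fixed function of $q$, equal to $1$ where $|q|\le3\sigma$ and supported where $|q|<4\sigma$. The second vanishes near $\overline Z$, equals $1$ outside $D_1(Z)$, and has gradient at most $C$. The third has compact support, has gradient at most $\ve$, and equals $1$ on a set of $\mu$-measure at least $1-\ve$. By (\ref{choice})--(\ref{positive}), $\int\chi^2d\mu\to1$ and $\int|\nabla\chi|^2d\mu\to0$ as $\ve\to0$. Any sufficiently small $\ve$ therefore works.
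\end{proof}

\subsection{Correcting the periods}

We now prove part 2 of Theorem \ref{dbar-thm}. Assume first that $\Lambda(B)=0$. We want the function $e^{\Phi+k+\psi}$ to be the modulus of a holomorphic function near $\supp\chi$. The obstruction is the flux of $q$ through the holes of this set. Small holes will be filled in, and in large holes the flux can be corrected at small cost.

\medskip\noindent{\it Step 1: filling the small holes.} Fix $o\in X$ and put $\eta_n=\delta/(16n)$. We construct compact, smoothly bounded sets $S_n$ by induction. Choose $R_n\ge1$ so that all balls of radius $R_n$ have area greater than $1/\eta_n$. Choose $r_n>r_{n-1}+2R_{n-1}$, where $r_0=R_0=0$, so that $D_{r_n}(o)$ contains $S_1,\dots,S_{n-1}$. Let $L_n$ be the closed ball of radius $r_n+2R_n$ about $o$.

Apply Lemma \ref{modulus} with $Z=Z_n\cup L_n$, $\eta=\eta_n$ and $\eta'=\eta_n/C(1/\eta_n)$, where $C(\cdot)$ is the constant of Lemma \ref{max}. This gives $\psi_n$, $\chi_n$ and $q_n$. Take a compact, smoothly bounded neighborhood of $\supp\chi_n$ that misses $L_n$ and on which $|q_n|<\eta_n$. Form $S_n$ by adding to it all relatively compact components of its complement that have area at most $1/\eta_n$. None of these meets $L_n$, which is connected and has larger area. By Lemma \ref{max}, $|q_n|\le2\eta_n$ on $S_n$.

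The union $S=\bigcup S_n$ is disjoint and locally finite. Let $H$ be a relatively compact component of $X\setminus S$, and let $n$ be the largest index for which $\di H$ meets $S_n$. We claim that
\begin{equation}\label{holes}
\area(H)>1/\eta_n .
\end{equation}
If $\di H\subset S_n$, then $H$ is a component of $X\setminus S_n$, and the claim holds by construction. Otherwise $H$ crosses the region $\{r_n<d(o,\cdot)<r_n+2R_n\}$, which misses $S$. Then $H$ contains a ball of radius $R_n$, and the claim again holds. Note also that each $n$ arises from only finitely many $H$.

\medskip\noindent{\it Step 2: making the fluxes integral.} Let $\psi$ be a smooth function on $X$ equal to $\psi_n$ near each $S_n$, and put $q=B+\Delta\psi$. By cutting off $q$ near each $S_n$ we obtain a smooth $b_0$ that equals $q$ near $S$, tends to $0$ at infinity, and satisfies $|b_0|\le3\eta_1$. For each relatively compact component $H$ choose $c_H\in C_c^\infty(H)$ and an integer $m_H$ with
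$$
|c_H|\le\frac{4\pi}{\area(H)},\qquad\int_H(q-b_0-c_H)=2\pi m_H .
$$
By (\ref{holes}), the function $b=b_0+\sum c_H$ tends to $0$ at infinity, and $|b|\le(3+4\pi)\eta_1\le\delta$.

Pick a point $x_H$ in each such $H$, and a meromorphic function $M$ on $X$ with divisor $\sum m_Hx_H$. Let $W$ be a smooth function equal to $\log|M|$ outside small disks about the points $x_H$, each relatively compact in its $H$. Then $\int_H\Delta W=2\pi m_H$. So $q-b-\Delta W$ vanishes near $S$ and has integral zero over every relatively compact component of $X\setminus S$.

\medskip\noindent{\it Step 3: the new weight.} The second de Rham cohomology of a connected oriented surface, relative to its boundary, is detected by integration if the surface is compact, and vanishes otherwise. Apply this to the closure of each component of $X\setminus S$. We obtain a smooth vector field $V$, vanishing on $S$, with
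$$\dv V=q-b-\Delta W.$$
Solve $\dbar G=V^{0,1}$ on $X$, and set
$$
k=W+\re G-\Phi-\psi .
$$
By (\ref{div}), $\Delta k=-b$. In the interior of $S$ the function $Me^G$ is holomorphic, and $|Me^G|e^{-\Phi-k}=e^\psi$. Therefore $f_n=\chi_nMe^G$ satisfies
$$
\|\dbar f_n\|_{\Phi+k}^2=\tfrac12\int|\nabla\chi_n|^2e^{2\psi_n}\le\eta_n\int\chi_n^2e^{2\psi_n}=\eta_n\|f_n\|_{\Phi+k}^2 .
$$
This settles the case $\Lambda(B)=0$.

\medskip\noindent{\it Step 4: the case $\Lambda(B)>0$.} Take $\Sigma$ from Lemma \ref{critical}. The case just proved applies to the weight $\Phi-\omega_\Sigma$, and gives $k$ and $f_n$. Put $\Psi=\Phi+k-\omega_\Sigma$. By (\ref{omega}) and Lemma \ref{local}.1,
$$
\|\dbar(T_\Sigma f_n)\|_{\Phi+k}\le\|\dbar f_n\|_\Psi=o(\|f_n\|_\Psi),\qquad
\|f_n\|_\Psi\le C\|T_\Sigma f_n\|_{\Phi+k}+o(\|f_n\|_\Psi).
$$
So the functions $T_\Sigma f_n$ have the required properties.\qed

\section{Proofs of Theorems \ref{main} and \ref{single}}\label{proofs}

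\subsection{Reduction to a priori estimates}

Call a weight $\Phi$ \emph{solvable} if, for every $(0,1)$-form $\alpha$ with $\|\alpha\|_\Phi<\infty$, the equation $\dbar U=\alpha$ has a solution with $\|U\|_\Phi\le C\|\alpha\|_\Phi$. Fix a holomorphic $1$-form $\vartheta$ without zeros, and define
$$
\Phi^*=-\Phi-\log|\vartheta|,\qquad\text{so that}\qquad\Delta\Phi^*=-\Delta\Phi-K .
$$
The equation $\dbar U=\alpha$ means that
$$\int\alpha\wedge f\vartheta=-\int U\,\dbar f\wedge\vartheta\qquad(f\in C_c^\infty).$$
By the usual Hahn-Banach argument, $\Phi$ is solvable if $\Phi^*$ is coercive. The converse follows on taking $\alpha=e^{2\Phi}\overline{f\vartheta}$. In particular, it is enough to test solvability on smooth, compactly supported forms.

Given $\vp$ and $\Gamma$, put $\Psi=\vp-\omega_\Gamma$. By (\ref{identify}),
\begin{equation}\label{dictionary}
\Lambda(\Delta\Psi)=-\ce^-_\vp(\Gamma),\qquad\Lambda(\Delta\Psi^*)=\ce^+_\vp(\Gamma),\qquad\Lambda(\Delta\vp^*)=\ce^+_\vp(\emptyset).
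\end{equation}

\begin{prop}\label{reduction}
If $\Psi$ is coercive, then $\Gamma$ is a sampling set for $\vp$. If $\Psi^*$ is coercive, then $\Gamma$ is an interpolation set for $\vp$. If $\vp$ is solvable, both converses hold.
\end{prop}

\begin{proof}
Write $T=T_\Gamma$. By Lemma \ref{local}.2 with $\alpha=0$, restriction to $\Gamma$ is bounded on $\scb^2(\vp)$.

\medskip\noindent{\it Sampling.} Suppose that $\Psi$ is coercive. Let $F\in\scb^2(\vp)$ and $a=F|_\Gamma$, and take $\tilde a$ from Lemma \ref{local}.3. The function $f=(F-\tilde a)/T$ is smooth, and $\|\dbar f\|_\Psi\le C\|a\|_{\Gamma,\vp}$. By Lemma \ref{local}.1, $\|f\|_\Psi$ is finite. Hence
$$
\|F\|_\vp\le\|\tilde a\|_\vp+\|f\|_\Psi\le C\|a\|_{\Gamma,\vp}.
$$

Conversely, suppose that $\Gamma$ is sampling and $\vp$ is solvable. Given $f\in C_c^\infty$, solve $\dbar U=T\dbar f$ with $\|U\|_\vp\le C\|\dbar f\|_\Psi$. Then $F=Tf-U$ lies in $\scb^2(\vp)$ and equals $-U$ on $\Gamma$. The sampling inequality and Lemma \ref{local}.2 give $\|F\|_\vp\le C\|\dbar f\|_\Psi$. Thus $\|Tf\|_\vp\le C\|\dbar f\|_\Psi$, and $\Psi$ is coercive by Lemma \ref{local}.1.

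\medskip\noindent{\it Interpolation.} Suppose that $\Psi^*$ is coercive, so that $\Psi$ is solvable. Given $a$, solve $\dbar u=T^{-1}\dbar\tilde a$ with $\|u\|_\Psi<\infty$. Then $u$ is smooth, and $\tilde a-Tu\in\scb^2(\vp)$ extends $a$.

Conversely, suppose that $\Gamma$ is interpolating and $\vp$ is solvable. Let $\alpha$ be smooth with compact support. By Lemma \ref{local}.2 we can solve $\dbar U=T\alpha$ with
$$\|U\|_\vp+\|U\|_{\Gamma,\vp}\le C\|\alpha\|_\Psi.$$
By the open mapping theorem, $U|_\Gamma$ has a holomorphic extension of norm at most $C\|\alpha\|_\Psi$. After subtracting it we may assume that $U$ vanishes on $\Gamma$.

If $u_0$ is a smooth solution of $\dbar u_0=\alpha$ near $\gamma\in\Gamma$, then $U-Tu_0$ is holomorphic and vanishes at $\gamma$. So $u=U/T$ is smooth. It solves $\dbar u=\alpha$, and $\|u\|_\Psi\le C\|\alpha\|_\Psi$ by Lemma \ref{local}.1. Hence $\Psi^*$ is coercive.
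\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part 1 follows from (\ref{dictionary}), Theorem \ref{dbar-thm}.1 and Proposition \ref{reduction}. Since asymptotic weights have the same excess densities, this also gives the sufficiency in part 2.

Assume that $\ce^+_\vp(\emptyset)<0$. By (\ref{dictionary}) and Theorem \ref{dbar-thm}.1, every weight asymptotic to $\vp$ is solvable.

If $\ce^-_\vp(\Gamma)\le0$, then Theorem \ref{dbar-thm}.2 gives a $k$ such that $\Psi+k$ is not coercive. By Proposition \ref{reduction}, $\Gamma$ is not a sampling set for $\vp+k$.

If $\ce^+_\vp(\Gamma)\ge0$, we obtain in the same way a $k$ such that $\Psi^*+k=(\Psi-k)^*$ is not coercive. Then $\Gamma$ is not an interpolation set for $\vp-k$. In both cases $|\Delta k|\le\delta$ and $\Delta k\to0$ at infinity.\qed

\subsection{Proof of Theorem \ref{single}}

Let $\Phi$ be a weight with $\Lambda(\Delta\Phi)\ge0$. By the argument just given, it suffices to show that $\Phi$ is not coercive in case 1, and that $\Phi+h$ is not coercive for some harmonic $h$ in case 2.

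\medskip\noindent{\it Case 1.} Let $Z_n$ be the set of points with injectivity radius at most $n$. Take $k$ and $f_n$ from Theorem \ref{dbar-thm}.2, and fix $\eta>0$.

Choose a cover $\{O_j\}$ as in the definition of asymptotic dimension, with $m/r^2\le\eta^2$. Let $R$ exceed the diameters of all its members. Put $d_j=d(\cdot,X\setminus O_j)$ and $\zeta_j=d_j/(\sum_id_i^2)^{1/2}$. These functions are Lipschitz, with $\sum\zeta_j^2=1$ and $\sum|\nabla\zeta_j|^2\le\eta^2$ almost everywhere. Hence
$$
\sum_j\|\dbar(\zeta_jf_n)\|_{\Phi+k}^2\le\|\dbar f_n\|_{\Phi+k}^2+\eta^2\|f_n\|_{\Phi+k}^2 .
$$
So for each large $n$ there is a non-zero $f=\zeta_jf_n$ with $\|\dbar f\|_{\Phi+k}\le2\eta\|f\|_{\Phi+k}$.

Pick $x\in\supp f$. For $n>R$, the ball $\Omega=D_R(x)$ is a smoothly bounded disk containing $\supp f$. Solve $\Delta k'=\Delta k$ on $\Omega$ with zero boundary values. The area of $\Omega$ is bounded in terms of $R$, and $\Omega$ leaves every compact set as $n\to\infty$. So Lemma \ref{max} gives $|k'|\le1$ for large $n$. Write $k-k'=\re G$ with $G$ holomorphic on $\Omega$. Then
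$$
\|\dbar(fe^{-G})\|_\Phi\le2e^2\eta\,\|fe^{-G}\|_\Phi .
$$
Since $\eta$ is arbitrary, $\Phi$ is not coercive.

\medskip\noindent{\it Case 2.} Take $k$ and $f_n$ from Theorem \ref{dbar-thm}.2, with $Z_n=\emptyset$. As $X$ has infinite area, $0$ is not an eigenvalue of $\Delta$, so the bottom of the spectrum is positive. Buser's inequality \cite{bu} then shows that the Cheeger constant is positive. That is, $\int|\zeta|\le C_0\int|\nabla\zeta|$ for all compactly supported Lipschitz $\zeta$. The function
$$
m(z)=\sup_w|\Delta k(w)|\,e^{-d(z,w)/(2C_0)}
$$
majorizes $|\Delta k|$, tends to $0$ at infinity, and satisfies $|\nabla m|\le m/(2C_0)$. Applying the inequality to $m\zeta$, we get
$$
\Big|\int\zeta\,\Delta k\Big|\le\int m|\zeta|\le2C_0\int m|\nabla\zeta| .
$$
By the Hahn-Banach theorem there is a measurable vector field $V$ with $\dv V=\Delta k$ and $|V|\le2C_0m$.

Solve $\dbar G=V^{0,1}$ on $X$. Then $G\in W^{1,p}_{\rm loc}$ for all $p<\infty$, and $h=k-\re G$ is harmonic by (\ref{div}). We have $\|f_ne^{-G}\|_{\Phi+h}=\|f_n\|_{\Phi+k}$, while
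$$
\|\dbar(f_ne^{-G})\|_{\Phi+h}=\|\dbar f_n-f_nV^{0,1}\|_{\Phi+k}=o(\|f_n\|_{\Phi+k}).
$$
So $\Phi+h$ is not coercive.\qed

\section{Examples}\label{examples}

\subsection{A pointwise criterion}

The following consequence has the same form as the main theorem of \cite{sv}, with the heat kernel as averaging kernel. It holds on every surface of bounded geometry.

\begin{cor}
Let $\vp$ be a weight, $\Gamma$ a uniformly separated set, and $t>0$. Then $\Gamma$ is an interpolation set if
$$
\limsup_{z\to\infty}\Big(2\pi\sum_\gamma p_t(z,\gamma)-P_t(\Delta\vp+K)(z)\Big)<2\lambda,
$$
and a sampling set if
$$
\liminf_{z\to\infty}\Big(2\pi\sum_\gamma p_t(z,\gamma)-P_t(\Delta\vp)(z)\Big)>-2\lambda .
$$
\end{cor}

\begin{proof}
By (H3), the sums are bounded, and $P_t$ maps $\cp_\ve$ into $\cp_{C\ve}$. For $\rho\in\cp_\ve$, (\ref{heat}) and (\ref{points}) give $\sum P_t\rho(\gamma)=\sum\rho(\gamma)+O(\ve)$. Integrate the expressions in parentheses against $\rho$, and use (\ref{heat}), (\ref{escape}) and $\Lambda(0)\le-2\lambda$. This gives $\ce^+_\vp(\Gamma)<0$ and $\ce^-_\vp(\Gamma)>0$ respectively.
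\end{proof}

\subsection{The plane, with and without handles}

In the Euclidean plane,
$$
\ce^+_\vp(\Gamma)=\lim_{r\to\infty}\sup_z\frac1{\pi r^2}\Big(2\pi\,\#(\Gamma\cap D_r(z))-\int_{D_r(z)}\Delta\vp\Big),
$$
and $\ce^-_\vp(\Gamma)$ is given by the same formula with an infimum. Indeed, averaging $B$ over disks of radius $r$ changes it by the Laplacian of a function in $\cu$. So $\Lambda(B)$ is at most the supremum of these averages. For the opposite inequality, take for $\rho$ the normalized indicator function of $D_r(z)$, mollified at scale $\sqrt r$. Thus Theorem \ref{single}.1 recovers the planar $L^2$ results of \cite{s1,sw,boc,os} for separated sets.

Now attach infinitely many copies of a fixed handle to the Euclidean or hyperbolic plane, at points whose mutual distances tend to infinity. The resulting surface is quasi-isometric to the original one, so it has finite asymptotic dimension. The points with injectivity radius at most $R$ lie within a bounded distance of the handles. They form a negligible set, by the heat kernel estimate used in Lemma \ref{critical}. So Theorem \ref{single}.1 characterizes sampling and interpolation for a single weight on these surfaces of infinite genus.

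\subsection{Coverings of compact Riemann surfaces}\label{covers}

Let $X\to Y$ be an infinite Galois covering of a compact surface of genus $\fg$, with a metric lifted from $Y$. Let $\Gamma$ be the preimage of $N$ points, and let $\Delta\vp$ be the lift of a function with integral $2\pi d$, where $d\in\R$. We choose the charts $z_\gamma$ to be invariant under the deck group.

A function lifted from $Y$ differs from its mean by the Laplacian of a lifted function. Put $e=-\Lambda(0)\area(Y)/2\pi\ge0$. Then Lemma \ref{props} gives
$$
\ce^+_\vp(\Gamma)<0\iff N<d+2-2\fg+e,\qquad\ce^-_\vp(\Gamma)>0\iff N>d-e .
$$

\begin{prop}
We have $0\le e\le\fg-1$. Moreover $e=0$ if and only if the deck group is amenable, and $e=\fg-1$ if $X$ is the hyperbolic disk.
\end{prop}

\begin{proof}
If $e>\fg-1$, then both inequalities hold for $N=1$ and a suitable $d$. They persist when one point is removed from $\Gamma$. But a proper subset of an interpolation set is never sampling. Hence $e\le\fg-1$.

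By Brooks' theorem \cite{br}, $\lambda=0$ exactly when the deck group is amenable. If $\lambda>0$, then $e>0$ by Lemma \ref{props}. If $\lambda=0$, take a real unit vector $f$ in the spectral subspace of $-\Delta$ for $[0,\ve]$. Then $\rho=f^2$ has $\|\Delta\rho\|_1\le4\ve$ and $I(\rho)\le4\ve$, so $e=0$.

For the disk, $\lambda=\frac14$ and $\area(Y)=4\pi(\fg-1)$. Lemma \ref{props} then gives $e\ge\fg-1$.
\end{proof}

For amenable coverings the two conditions are exactly the degree bounds for compact surfaces in \cite[Section 5]{sv}, and the thresholds differ by $2\fg-2$. For the disk the Fisher information closes this gap, and both thresholds equal Seip's value $d+1-\fg$.

\subsection{A single weight does not suffice in general}\label{counter}

Let $Y$ have curvature $-1$, and let $X\to Y$ be an infinite cyclic covering. Fix an integer $d>2\fg-2$ and a set $\Gamma_0\subset Y$ of $d+1-\fg$ points, with preimage $\Gamma$. Give each line bundle $L$ of degree $d$ on $Y$ a metric of constant curvature. Trivializing its lift to $X$ yields a weight $\vp_L$. All these weights have the same Laplacian $d/(2\fg-2)>1$, so all are solvable.

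Let $E=L\otimes\mathcal O(-\Gamma_0)$, which has degree $\fg-1$. The weights $\Psi$ and $\Psi^*$ of Proposition \ref{reduction} represent metrics lifted from $E$ and from $K_Y\otimes E^{-1}$. Let $F_t$, $t\in S^1$, be the flat line bundles given by the characters of the deck group.

Fourier series along the deck group decompose $\dbar$ on the lift of $E$ into the operators $\dbar$ on the bundles $E\otimes F_t$. Their lowest singular values depend continuously on $t$. So $\Psi$ is coercive if and only if
$$
H^0(Y,E\otimes F_t)=0\qquad\text{for all }t\in S^1 .
$$
By the Riemann-Roch theorem, the same condition is equivalent to the coercivity of $\Psi^*$.

The bundles $E$ that violate this condition form the image of a smooth map from $Y^{\fg-1}\times S^1$ to ${\rm Pic}^{\fg-1}(Y)$. These manifolds have real dimensions $2\fg-1$ and $2\fg$, so the image is non-empty and has measure zero. Thus $\Gamma$ is both sampling and interpolating for almost every $\vp_L$, and it is neither for the remaining ones.

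\end{document}
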